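\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The constant for partial sums of Dirichlet series]{On the constant in the partial sum estimate for bounded Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS_N$ be the $N$-th partial sum operator on the space $\cH^\infty$ of bounded Dirichlet series. The ratio $\|\cS_N\|/\log N$ is known to lie asymptotically between $1/(2\pi)$ and $1/\pi$. We show that neither constant is sharp:
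$$
\frac1{2\pi}<\liminf_{N\to\infty}\frac{\|\cS_N\|}{\log N}\le\limsup_{N\to\infty}\frac{\|\cS_N\|}{\log N}\le\sum_{d=1}^\infty\frac1{d(d+1)C_d}<\frac{0.84}{\pi},
$$
where $C_d$ is the best constant in the Stein--Wainger inequality for polynomial phases of degree at most $d$. The upper bound is the best that can be deduced from the values of a Dirichlet series at heights polynomial in $N$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Landau \cite{La}, the $N$-th partial sum operator on the bounded analytic functions in the unit disc has norm $\frac1\pi\log N+O(1)$. We study the leading constant in the corresponding problem for Dirichlet series. Let $\cH^\infty$ be the space of bounded holomorphic functions on $\{\operatorname{Re}s>0\}$ that are given by a Dirichlet series in some smaller half-plane, with the supremum norm. Put
$$
\cS_N\sum_{n=1}^\infty a_nn^{-s}:=\sum_{n=1}^Na_nn^{-s},\qquad \|\cS_N\|:=\|\cS_N\|_{\cH^\infty\to\cH^\infty}.
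$$

The order of growth of these operators is now known on all the Hardy spaces $\cH^p$ with $1\le p\le\infty$. They are uniformly bounded when $1<p<\infty$; see Konyagin, Queff\'elec, Saksman and Seip \cite{KQSS}. On $\cH^1$ the order is $\log N/\log\log N$, by work of Bondarenko, Brevig, Saksman and Seip \cite{BBSS} and of Andersson \cite{An}. On $\cH^\infty$, the estimate $\|\cS_N\|\lesssim\log N$ is due to Balasubramanian, Calado and Queff\'elec \cite{BCQ}, and a matching lower bound was recently found by Chen and Fu \cite{CF}. The best available constants are those in
\begin{equation}\label{eq:known}
\frac1{2\pi}\log N+O(1)\le\|\cS_N\|\le\frac1\pi\log N+O(\log\log N).
\end{equation}
The left inequality is proved in \cite{CF}, where it is also observed that the argument of \cite{KQSS} yields the right one.

Our aim is to improve both constants in \eqref{eq:known}. For a real polynomial $P$ and an integer $d\ge1$, set
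$$
I(P):=\mathrm{p.v.}\int_\R e^{iP(x)}\frac{dx}x,\qquad C_d:=\sup_{\deg P\le d}|I(P)|.
$$
Stein and Wainger \cite{SW} proved that this integral and its truncations to $\varepsilon<|x|<R$ are bounded in terms of $\deg P$ alone. We have $C_1=\pi$, and Parissis \cite{Pa} showed that $C_d\asymp\log d$ for $d\geq2$. Define
$$
\kappa:=\sum_{d=1}^\infty\frac1{d(d+1)C_d}=\frac1{2\pi}+\frac1{6C_2}+\frac1{12C_3}+\cdots.
$$

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that
$$
\frac1{2\pi}+c\le\liminf_{N\to\infty}\frac{\|\cS_N\|}{\log N}\le\limsup_{N\to\infty}\frac{\|\cS_N\|}{\log N}\le\kappa<\frac{0.84}\pi.
$$
\end{theorem}

In particular, Landau's asymptotic formula fails for Dirichlet series. The reason is that on the integers within $N^{1/d}$ of $N$, the characters $n^{it}$ imitate all polynomial phases of degree $d$, and these represent a jump more cheaply than linear phases do. The polynomial of Chen and Fu accounts for the distances $|n-N|\gtrsim\sqrt N$. To pass this threshold we perturb it, using the Lacey--Thiele theorem on the bilinear Hilbert transform and the Matom\"aki--Radziwi\l\l{} theorem. The resulting $c$ is small, and we do not compute it.

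We conjecture that $\|\cS_N\|\sim\kappa\log N$, but we prove only the upper half of this statement. In Section \ref{sec:gap} we show that $\kappa$ cannot be lowered by using only heights polynomial in $N$. We also show that the conjecture would settle an open problem on smooth numbers in short intervals.

\section{Proof of the upper bound}

We first fix some notation. Identify $\T^\infty$ with the group of unimodular completely multiplicative functions $\chi$. For a Dirichlet polynomial $f=\sum a_nn^{-s}$ write $f[\chi]:=\sum a_n\chi(n)$. By Kronecker's theorem, $\|f\|_{\cH^\infty}=\sup_\chi|f[\chi]|$.

\subsection{Multipliers}
For a sequence $m$, let $\|m\|_*$ be the infimum of $\|\mu\|$ over the complex measures $\mu$ on $\T^\infty$ such that $m(n)=\int\chi(n)\,d\mu(\chi)$ for all $n\ge1$. Convolution of measures shows that this norm is submultiplicative. Moreover,
\begin{equation}\label{eq:dual}
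\|\cS_N\|\le\|\mathbf 1_{[1,N]}\|_*.
\end{equation}
Indeed, if $\mu$ represents $\mathbf 1_{[1,N]}$, then $(\cS_Nf)[\chi']=\int f[\chi\chi']\,d\mu(\chi)$ for polynomials $f$. The general case follows because the series of $f(\varepsilon+s)$ converges uniformly, by Bohr's theorem \cite[Theorem 6.2.3]{QQ}.

For a compactly supported Lipschitz function $E$, Fourier inversion and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:carlson}
\|E(\log n)\|_*\lesssim\|\widehat E\|_1\lesssim(\|E\|_2\|E'\|_2)^{1/2}.
\end{equation}
We use the variable $h=n-N$, and write $\|\phi\|_*$ for the norm of the sequence $\phi(n-N)$. A change of variables in \eqref{eq:carlson} gives
\begin{equation}\label{eq:local}
\|\phi\|_*\lesssim(\|\phi\|_2\|\phi'\|_2)^{1/2}\qquad\text{if }\operatorname{supp}\phi\subset[-N/2,N/2].
\end{equation}
Since the Fej\'er kernel is positive, the function $\Delta_\delta(h):=(1-|\log(1+h/N)|/\delta)_+$ satisfies $\|\Delta_\delta\|_*\le1$. Finally, let $\rho$ be the even trapezoid function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

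\subsection{Polynomial phases}
That $n^{it}$ behaves locally like a polynomial phase for large $t$ is familiar in multiplicative number theory; see for instance \cite{MRTTZ}. We need the following form of this fact.

\begin{lemma}\label{lem:phase}
Fix $M\ge1$ and a real polynomial $P$ of degree at most $d$ with $P(0)=0$. Let $\frac12\le H\le(N/\log N)^{1/d}$. Then there are $t\in\R$ and $Q\in\Z[h]$ such that
$$
E(h):=t\log(1+h/N)-P(h/H)-2\pi Q(h)
$$
satisfies $|E(h)|+H|E'(h)|=O_{P,d,M}(1/\log N)$ for $|h|\le MH$ and large $N$.
\end{lemma}

\begin{proof}
Write $P(h/H)=\sum_{j\le d}\theta_jh^j$ and $\log(1+h/N)=\sum_j\ell_jh^j$, so that $|\ell_j|=1/(jN^j)$. Put $t_d=\theta_d/\ell_d$. For $j=d-1,\dots,1$ in turn, choose $|t_j|\le2\pi/|\ell_j|$ with
$$
(t_j+\dots+t_d)\ell_j\equiv\theta_j\pmod{2\pi}.
$$
Let $t=t_1+\dots+t_d$. Then $t\ell_j\equiv\theta_j+O(1/N)\pmod{2\pi}$ for $j\le d$, and $|t|\lesssim(N/H)^d+N^{d-1}\lesssim(N/H)^d$. Hence, for a suitable $Q$ and all complex $|h|\le2MH$,
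$$
|E(h)|\lesssim H^d/N+|t|(H/N)^{d+1}\lesssim1/\log N.
$$
Cauchy's estimate gives the bound for $E'$.
\end{proof}

\begin{lemma}\label{lem:block}
Fix $R\ge2$ and a real polynomial $P$ of degree at most $d$ with $I(P)\ne0$. Let $N$ be large, $H\ge\frac12$ and $(RH)^d\le N/\log N$. Then $\phi_H(h):=\sgn(h)\big(\rho(h/(RH))-\rho(h/H)\big)$ satisfies
$$
\|\phi_H\|_*\le\frac{2\log R}{|I(P)|}+O_P(1),
$$
where the last term is bounded independently of $R$, $H$ and $N$.
\end{lemma}

\begin{proof}
We may assume $P(0)=0$. Let $\delta=4RH/N$ and
$$
V:=R^{-1}\big((R+1)\Delta_{(R+1)\delta}-\Delta_\delta\big).
$$
Then $\|V\|_*\le1+2/R$ and $V=1$ on the support of $\phi_H$. Also, $V$ is supported in $|h|\lesssim_RH$, and $|V'|\lesssim_R1/H$. Let $1/(RH)\le|\lambda|\le1/H$. By Lemma \ref{lem:phase}, applied to $P(\pm x)$ at the scale $1/|\lambda|$, we have for integers $h$
$$
V(h)e^{iP(\lambda h)}=(n/N)^{it}\big(V(h)+V(h)(e^{-iE(h)}-1)\big).
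$$
Applying \eqref{eq:local} to the second term, we obtain, uniformly in $\lambda$ and $H$,
\begin{equation}\label{eq:one}
\|V(h)e^{iP(\lambda h)}\|_*\le1+2/R+o(1).
\end{equation}

Now define
$$
\Phi(y):=\frac1{I(P)}\int_0^y\frac{e^{iP(x)}-e^{iP(-x)}}x\,dx,\qquad\Omega(y):=\Phi(y)-\sgn(y)(1-\rho(y)).
$$
The function $\Phi$ is odd and tends to $1$ at $+\infty$. Integration by parts gives $|\Omega(y)|+|\Omega'(y)|\lesssim_P(1+|y|)^{-1}$. The substitution $x=\lambda h$ shows that
$$
\phi_H(h)=\frac1{I(P)}\int_{1/(RH)}^{1/H}\big(e^{iP(\lambda h)}-e^{iP(-\lambda h)}\big)\frac{d\lambda}\lambda-\Omega\Big(\frac hH\Big)+\Omega\Big(\frac h{RH}\Big).
$$
Multiply this identity by $V$, which leaves the left side unchanged. By \eqref{eq:one}, the integral term then has norm at most $2|I(P)|^{-1}(1+2/R+o(1))\log R$. In the other two terms we may insert the factor $\rho(4h/N)$, which equals $1$ on the support of $V$. By \eqref{eq:local} and $\|V\|_*\le2$, they have norm $O_P(1)$.
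\end{proof}

\subsection{Summation over the scales}\label{sub:sum}
Fix $D\geq1$, polynomials $P_1,\dots,P_D$ with $\deg P_d\le d$ and $I(P_d)\ne0$, and $R\ge2$. Put $H_k=R^k/2$, and let $J$ be maximal with $H_J\le N/\log N$. For integers $h$,
\begin{equation}\label{eq:decomp}
\mathbf 1_{h\le0}=\mathbf 1_{h\le0}\big(1-\rho(h/H_J)\big)+\frac{\rho(2h)+\rho(h/H_J)}2-\frac12\sum_{k=0}^{J-1}\phi_{H_k}(h).
\end{equation}
The first term on the right has the form $E(\log n)$ with $\|E\|_2^2\lesssim\log N$ and $\|E'\|_2^2\lesssim R\log N$. Its norm is therefore $O_R(\sqrt{\log N})$. The second term has norm $O(1)$.

To $\phi_{H_k}$ we apply Lemma \ref{lem:block} with $P_d$, where $d\le D$ is maximal subject to $H_{k+1}^d\le N/\log N$. The proportion of indices $k$ that use $P_d$ tends to $1/(d(d+1))$ if $d<D$, and to $1/D$ if $d=D$. Since $J\sim\log N/\log R$, it follows from \eqref{eq:dual} that
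$$
\limsup_{N\to\infty}\frac{\|\cS_N\|}{\log N}\le\sum_{d<D}\frac1{d(d+1)|I(P_d)|}+\frac1{D|I(P_D)|}+O_{P_1,\dots,P_D}\Big(\frac1{\log R}\Big).
$$
Letting first $R\to\infty$, then $|I(P_d)|\to C_d$, and then $D\to\infty$ gives the bound $\kappa$.

It remains to estimate $\kappa$. Integrating the Fresnel and Airy integrals with respect to the linear coefficient, we find for $a>0$ that
$$
\big|I(x^2+\sqrt{2\pi}\,ax)\big|=\sqrt2\,\pi\Big|\int_0^ae^{i\pi v^2/2}dv\Big|,\qquad I\Big(\frac{x^3}3-ax\Big)=i\pi\Big(\frac13-2\int_0^a\mathrm{Ai}(-v)\,dv\Big).
$$
The power series of the integrands give
$$
\int_0^{6/5}e^{i\pi v^2/2}dv\approx0.7154+0.6234\,i,\qquad\int_0^{7/3}\mathrm{Ai}(-v)\,dv\approx0.9410,
$$
with errors below $10^{-4}$. Thus $C_2>1.34\pi$, and $C_d\ge C_3>1.548\pi$ for $d\ge3$. Consequently
$$
\pi\kappa\le\frac12+\frac1{6\cdot1.34}+\frac1{3\cdot1.548}<0.84.
$$

\section{Proof of the lower bound}

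Let $Y=\lfloor\sqrt N\rfloor-1$. The test function of Chen and Fu, which is based on an idea of Kwapie\'n and Pe\l czy\'nski \cite{KP}, is
$$
F(s):=\frac1{\pi Y}\sum_{\substack{1\le j,k\le Y\\j\ne k}}\frac{(j\lfloor N/k\rfloor)^{-s}}{k-j}.
$$
It is shown in \cite[Section 2]{CF} that
\begin{equation}\label{eq:F}
\|F\|_{\cH^\infty}\le1,\qquad\cS_NF(0)=\frac1{2\pi}\log N+O(1).
\end{equation}
We shall construct a bounded polynomial $G$ with $\cS_NG(0)\gtrsim\log N$ that is small at every character where $|F|$ is close to $1$.

Throughout this section $N$ is large, and
$$
\eta:=10^{-5},\qquad K:=\lfloor N^\eta\rfloor,\qquad L:=K^3.
$$
Let $\cU$ be the set of powers of $2$ in $[N^{1/4}K^3,N^{1/4}K^4]$, so that $|\cU|\asymp\log N$. We write $\mathbb E_U$ for the average over $U\in\cU$, and put $J_U:=\Z\cap(U,4U/3]$.

\subsection{The nearly extremal characters}
We use the following consequence of the Matom\"aki--Radziwi\l\l{} theorem for complex-valued functions \cite[Theorem 1.7]{MR}; see also \cite{Ma}. For every $\delta>0$ there is a positive integer $h$ with this property: for all large $X$ and every $\chi\in\T^\infty$, there is $t\in[-X,X]$ such that
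\begin{equation}\label{eq:MR}
\bigg|\frac1h\sum_{x<n\le x+h}\chi(n)-\frac1h\int_x^{x+h}v^{it}dv\cdot\frac1X\sum_{X<n\le2X}\chi(n)n^{-it}\bigg|\le\delta
\end{equation}
for all but at most $X/2$ integers $x\in[X,2X]$. The next lemma is in the spirit of Klurman's work \cite{Kl} on multiplicative functions with small increments.

\begin{lemma}\label{lem:stable}
For every $\varepsilon>0$ there is $\tau>0$ such that the following holds for large $N$. If $|F[\chi]|\ge1-\tau$, then there are $|t|\le\sqrt N$ and numbers $\omega_U\in\T$ such that $g(n):=\chi(n)n^{-it}$ satisfies
$$
\mathbb E_U\frac1U\sum_{u\in J_U}|g(u)-\omega_U|^2\le\varepsilon.
$$
\end{lemma}

\begin{proof}
Let $z=(\chi(j)\mathbf 1_{1\le j\le Y})_{j\in\Z}$, and let $z^*$ be its convolution with $(\mathbf 1_{j\ne0}/j)_{j\in\Z}$. The Cauchy--Schwarz inequality gives $\|z^*\|_2^2\ge\pi^2(1-\tau)^2Y$. The symbol of this convolution has modulus $\pi-|\theta|$ for $0<|\theta|\le\pi$, and $|e^{i\theta}-1|^2\le\pi^2-(\pi-|\theta|)^2$. By Parseval's identity,
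$$
\sum_{1\le j<Y}|\chi(j+1)-\chi(j)|^2\le\pi^2Y-\|z^*\|_2^2\le2\pi^2\tau Y.
$$

Let $\delta>0$ be small, take $h$ as in \eqref{eq:MR}, and put $X=\lfloor Y/3\rfloor$. The short average in \eqref{eq:MR} differs from $\chi(x)$ by $O(h\sqrt\tau)$ in quadratic mean over $x\in[X,2X]$. If $\tau$ is small in terms of $\delta$ and $h$, it thus has modulus at least $1-\delta$ for more than $X/2$ values of $x$. So the mean of $g$ over $(X,2X]$ has modulus at least $1-2\delta$. Hence, for some $\omega\in\T$,
$$
\sum_{X<n\le2X}|g(n)-\omega|^2\le4\delta X.
$$

Let $\mathcal Q_U$ be the set of primes in $(X/U,3X/(2U)]$. These sets are disjoint, their elements exceed $N^{1/5}$, and $|\mathcal Q_U|\gtrsim X/(U\log N)$. If $q\in\mathcal Q_U$ and $u\in J_U$, then $qu\in(X,2X]$. An integer in this interval has at most two prime factors above $N^{1/5}$. Therefore
$$
\sum_{U\in\cU}\sum_{q\in\mathcal Q_U}\sum_{u\in J_U}\big|g(u)-\omega\overline{g(q)}\big|^2\le8\delta X.
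$$
Let $\omega_U=\omega\overline{g(q)}$ for the $q\in\mathcal Q_U$ that minimizes the inner sum. The average in the statement is then $O(\delta\log N/|\cU|)=O(\delta)$.
\end{proof}

\subsection{Products of three integers close to $N$}
Fix a smooth nonnegative function of integral $1$ supported in $[-1,1]$. Dilating and periodizing it, we get a $1$-periodic function $\psi\ge0$ of mean $1$ that is supported within $K^{-15}$ of $\Z$. Set
$$
A(u):=\frac N{u^2}+\frac{NL^2}{u^4},\qquad B(u):=\frac N{u^3},\qquad\nu(u):=\psi(A(u))\,\psi(B(u)).
$$
For $u\in J_U$ with $\nu(u)\ne0$, let $c_u$ and $r_u$ be the integers nearest to $A(u)$ and $B(u)$. Define
$$
n_u(j,k):=(u-L+j)(u+L+k)\big(c_u-r_u(j+k)\big),\qquad1\le j,k\le K.
$$

\begin{lemma}\label{lem:triple}
The three factors are positive, and $n_u(j,k)=N\big(1+O(N^{-1/2}K^{-2})\big)$. For $j\ne k$, we have $n_u(j,k)\le N$ if and only if $j<k$.
\end{lemma}

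\begin{proof}
Put $x=j-L$, $y=k+L$ and $\lambda=NL/u^4$, and note that $\lambda\gtrsim K^{-13}$. We have $x+y=j+k$ and $x^2+xy+y^2=L^2+L(k-j)+O(K^2)$. Hence
\begin{align*}
\frac N{(u+x)(u+y)}&=\frac N{u^2}-\frac{N(x+y)}{u^3}+\frac{N(x^2+xy+y^2)}{u^4}+O\Big(\frac{NL^3}{u^5}\Big)\\
&=A(u)-B(u)(j+k)+\lambda\big(k-j+O(1/K)\big).
\end{align*}
Replacing $A(u)$ and $B(u)$ by $c_u$ and $r_u$ costs $O(K^{-14})=O(\lambda/K)$. Thus
$$
N-n_u(j,k)=(u+x)(u+y)\,\lambda\big(k-j+O(1/K)\big).
$$
All the claims follow, since $u^2\lambda K/N=LK/u^2\le N^{-1/2}K^{-2}$.
\end{proof}

The support of $\nu$ is sparse, so Lemma \ref{lem:stable} says nothing about $g$ on it directly. We overcome this with a weight that has bilinear structure. Let $\mathcal P$ be the set of primes in $(N^{1/200},N^{1/100}]$, and let $W(n)$ be the number of $p\in\mathcal P$ dividing $n$. Note that $W(n)\le200$ for $n\le N$.

\begin{lemma}\label{lem:exp}
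The following estimates hold uniformly in all parameters, for $U\in\cU$.
\begin{enumerate}
\item[(i)] If $q\le N^{1/25}$ and $a\in\Z$, then $\displaystyle\sum_{u\in J_U,\ u\equiv a\,(q)}\nu(u)=(1+o(1))\frac U{3q}$.
\item[(ii)] If $g\in\T^\infty$ and $v$ is an integer with $|v|\le2L$, then
$$
\sum_{u\in J_U}(\nu(u)-1)W(u+v)g(u+v)=o(U).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e(x)=e^{2\pi ix}$ and expand $\psi$ in a Fourier series. Up to an error $O(1/N)$, the function $\nu-1$ is a linear combination of $O(K^{32})$ functions $e(\varphi)$, with coefficients of modulus at most $1$. Here $\varphi=h_1A+h_2B$ and $0<\max(|h_1|,|h_2|)\le K^{16}$.

Let $(Z,\sigma)=(h_1N,2)$ if $h_1\ne0$, and $(Z,\sigma)=(h_2N,3)$ otherwise. For $x\asymp U$ and $|v|\le2L$, the third and fourth derivatives of $\varphi(x-v)$ are $1+o(1)$ times those of $Zx^{-\sigma}$. The quantity $T:=|Z|U^{-\sigma}$ satisfies $N^{0.24}\le T\le N^{0.51}$.

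We use van der Corput's third derivative test \cite[Theorem 5.11]{Ti}: if $f$ is real and $|f'''|\asymp\Theta M^{-3}$ on an interval of length $O(M)$, then the sum of $e(f(m))$ over that interval is $O(M^{1/2}\Theta^{1/6}+M\Theta^{-1/6})$. In particular,
\begin{equation}\label{eq:vdc}
\Big|\sum_me(f(m))\Big|\lesssim MN^{-1/50}\qquad\text{if }M\ge N^{0.21}\text{ and }N^{0.2}\le\Theta\lesssim N^{0.51}.
\end{equation}
Taking $f(m)=\varphi(qm+a)$, $M=U/q$ and $\Theta=T$ proves (i).

For (ii), write $u+v=pm$ with $p\in\mathcal P$, and restrict $p$ to a dyadic range $p\asymp P$. Put $M=U/P$. By the Cauchy--Schwarz inequality,
$$
\bigg|\sum_{pm-v\in J_U}g(p)g(m)e(\varphi(pm-v))\bigg|^2\lesssim M\sum_{p,p'}\bigg|\sum_me\big(\varphi(pm-v)-\varphi(p'm-v)\big)\bigg|,
$$
where $m\asymp M$ runs over an interval depending on $p,p'$. The third derivative in $m$ of the last phase is
$$
\int_{p'}^py^2\big(3\varphi'''(ym-v)+ym\,\varphi''''(ym-v)\big)dy=-(\sigma+o(1))\int_{p'}^py^2\varphi'''(ym-v)\,dy.
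$$
So for $p\ne p'$, \eqref{eq:vdc} applies with $\Theta=T|p-p'|/P$. The square above is therefore
$$
\lesssim M\big(PM+P^2MN^{-1/50}\big)\lesssim U^2N^{-1/200}.
$$
Summing over $P$ and $(h_1,h_2)$ bounds the sum in (ii) by $O(K^{32}UN^{-1/400}\log N)$. This is $o(U)$, because $32\eta<1/400$.
\end{proof}

\subsection{The bilinear Hilbert transform}
Lacey and Thiele \cite[Theorem 1]{LT} proved that, for Schwartz functions,
\begin{equation}\label{eq:LT}
\Big\|\mathrm{p.v.}\int_\R f_1(x-y)f_2(x+y)\frac{dy}y\Big\|_{L^1(dx)}\lesssim\|f_1\|_2\|f_2\|_2.
\end{equation}
Its standard discrete version takes the place of Hilbert's inequality.

\begin{lemma}\label{lem:bht}
If $\alpha,\beta\in\mathbb C^K$ and $|\gamma_l|\le1$ for all $l$, then
$$
\Lambda_\gamma(\alpha,\beta):=\sum_{j\ne k}\frac{\alpha_j\beta_k\gamma_{j+k}}{k-j}\quad\text{satisfies}\quad|\Lambda_\gamma(\alpha,\beta)|\lesssim\|\alpha\|_2\|\beta\|_2.
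$$
\end{lemma}

\begin{proof}
Let $b\geq0$ be smooth, of integral $1$, and supported in $[-\frac18,\frac18]$. Take $f_1=\sum\alpha_jb(\cdot-j)$ and $f_2=\sum\beta_kb(\cdot-k)$ in \eqref{eq:LT}. Integrate against the function of $x$ that equals $\gamma_l$ when $|2x-l|\le\frac14$ and vanishes elsewhere. A pair $j\ne k$ contributes
$$
\alpha_j\beta_k\gamma_{j+k}\Big(\frac1{k-j}+O(|k-j|^{-2})\Big),
$$
and a pair $j=k$ contributes $0$ by symmetry. The errors sum to $O(\|\alpha\|_2\|\beta\|_2)$.
\end{proof}

We now put $w_u(j):=W(u-L+j)\,W(u+L+j)$ and define
$$
G(s):=\mathbb E_U\frac1{UK}\sum_{\substack{u\in J_U\\\nu(u)\neq0}}\nu(u)\sum_{\substack{1\le j,k\le K\\j\ne k}}\frac{w_u(j)w_u(k)}{k-j}\,n_u(j,k)^{-s}.
$$

\begin{lemma}\label{lem:G}
There are absolute constants $c_0,M_0>0$ such that $\|G\|_{\cH^\infty}\le M_0$ and $\cS_NG(0)\ge c_0\log N$ for large $N$. Moreover, for every $\varepsilon>0$ there is $\tau>0$ such that, for large $N$,
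$$
|F[\chi]|\ge1-\tau\quad\Longrightarrow\quad|G[\chi]|\le\varepsilon.
$$
\end{lemma}

\begin{proof}
For any $g\in\T^\infty$, the inner sum in $G[g]$ equals $\Lambda_\gamma(\alpha,\beta)$ with
$$
\alpha_j=w_u(j)g(u-L+j),\qquad\beta_k=w_u(k)g(u+L+k),\qquad\gamma_l=g(c_u-r_ul).
$$
It is $O(K)$ by Lemma \ref{lem:bht}. Since $\sum_{u\in J_U}\nu(u)\lesssim U$ by Lemma \ref{lem:exp}(i), the first claim follows.

By Lemma \ref{lem:triple}, $\cS_N$ retains exactly the terms with $j<k$. The product $w_u(j)w_u(k)$ counts the quadruples of primes in $\mathcal P$ that divide four given shifts of $u$. A quadruple of distinct primes is counted precisely when $u$ lies in one residue class modulo their product, and this product is at most $N^{1/25}$. Since $\sum_{p\in\mathcal P}1/p\to\log2$, Lemma \ref{lem:exp}(i) gives $\sum_{u\in J_U}\nu(u)w_u(j)w_u(k)\gtrsim U$. Hence
$$
\cS_NG(0)\gtrsim\frac1K\sum_{1\le j<k\le K}\frac1{k-j}\gtrsim\log N.
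$$

For the last claim, apply Lemma \ref{lem:stable} with some $\varepsilon'>0$, and let $t$, $g$, $\omega_U$ be as there. By Lemma \ref{lem:triple}, $n_u(j,k)^{it}=N^{it}+O(K^{-2})$. Thus $|G[\chi]|=|G[g]|+o(1)$. Antisymmetry gives $\Lambda_\gamma(w_u,w_u)=0$ for every $\gamma$, so Lemma \ref{lem:bht} yields
$$
|\Lambda_\gamma(\alpha,\beta)|\lesssim\sqrt K\big(\|\alpha-\omega_Uw_u\|_2+\|\beta-\omega_Uw_u\|_2\big).
$$
By the Cauchy--Schwarz inequality and the boundedness of $W$,
$$
|G[g]|^2\lesssim\mathbb E_U\max_{|v|\le2L}\frac1U\sum_{u\in J_U}\nu(u)W(u+v)|g(u+v)-\omega_U|^2.
$$
Now $|g-\omega_U|^2=2-2\operatorname{Re}(\overline{\omega_U}g)$. By Lemma \ref{lem:exp}(ii), applied to $g$ and to the trivial character, we may replace $\nu$ by $1$ with an error $o(1)$. We then bound $W$ by $200$ and remove the shift $v$, with an error $O(L/U)$. This gives $|G[g]|^2\lesssim\varepsilon'+o(1)$, and it suffices to take $\varepsilon'$ small.
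\end{proof}

To finish the proof of Theorem \ref{thm:main}, take the $\tau$ that corresponds to $\varepsilon=\pi c_0$ in Lemma \ref{lem:G}, and put $\theta=\tau/M_0$. If $|F[\chi]|<1-\tau$, then $|(F+\theta G)[\chi]|\le1$. Otherwise $|(F+\theta G)[\chi]|\le1+\pi c_0\theta$. Testing $\cS_N$ on $F+\theta G$ and using \eqref{eq:F}, we conclude that
$$
\liminf_{N\to\infty}\frac{\|\cS_N\|}{\log N}\ge\frac1{2\pi}\cdot\frac{1+2\pi c_0\theta}{1+\pi c_0\theta}>\frac1{2\pi}.
$$

\section{The remaining gap}\label{sec:gap}

Our evidence for the conjecture $\|\cS_N\|\sim\kappa\log N$ is that the matching lower bound holds when the supremum norm is restricted to polynomial heights. The proof is a circle method analysis of the sums studied by Arkhipov and Oskolkov \cite{AO}.

\begin{proposition}
Let $D,\varepsilon>0$. For all large $N$ there is a Dirichlet polynomial $f$ with $\sup_{|t|\le N^D}|f(it)|\le1+\varepsilon$ and $\cS_Nf(0)\ge(\kappa-\varepsilon)\log N$.
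\end{proposition}

\begin{proof}
Choose a smooth $\varphi\ge0$ with compact support in $\bigcup_d(\frac1{d+1},\frac1d)$ such that $\varphi\le1/C_d$ on the $d$-th interval and $\int\varphi>\kappa-\varepsilon$. Then $b(x):=\varphi(\log|x|/\log N)$ is supported in $N^a\le|x|\le N^{1-a}$ for some $a>0$. Put
$$
f(s):=-\sum_{h\ne0}\frac{b(h)}h(N+h)^{-s},\qquad\text{so that}\quad\cS_Nf(0)=\log N\int\varphi+O(1).
$$
Let $|t|\le N^D$. On the support of $b$ we have $-t\log(1+h/N)=2\pi\Theta(h)+O(1/N)$, where $\Theta(h)=\sum_{j=1}^k\theta_jh^j$ is a Taylor polynomial of bounded degree. Its coefficients satisfy $jN\theta_j=-(j-1)\theta_{j-1}$ for $2\le j\le k$. Define
$$
\Sigma(H):=\sum_{h\ne0}(1-|h|/H)_+\frac{b(h)}he(\Theta(h)).
$$
Let $H\le N$ be the largest power of $2$ with $|\Sigma(H)-\Sigma(H/2)|\ge(\log N)^{-2}$. If there is none, then $f(it)=o(1)$. Otherwise $H\ge N^a$ and $|f(it)|=|\Sigma(H)|+o(1)$.

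The weight in $\Sigma(H)-\Sigma(H/2)$ has total variation $O(1/H)$. By partial summation, the sum of $e(\Theta(h))$ over some subinterval of $[-H,H]$ has modulus $\gtrsim H(\log N)^{-2}$. Weyl's inequality in its inverse form (see \cite[Proposition 4.3]{GT}) now gives $\ell=(\log N)^{O(1)}$ and a positive integer $q\le\ell$ such that
$$
\theta_j\in\beta_j+q^{-1}\Z,\qquad|\beta_j|\le\ell H^{-j}\qquad(1\le j\le k).
$$
Put $\beta(x)=\sum\beta_jx^j$. Split $\Sigma(H)$ into residue classes modulo $q$, and compare each class with an integral. This gives
$$
|\Sigma(H)|\le\bigg|\int_0^H(1-x/H)\,b(x)\frac{e(\beta(x))-e(\beta(-x))}x\,dx\bigg|+o(1).
$$
The numerator is $O(\min(1,\ell x/H))$, and $|b(x)-b(H)|\lesssim\log(H/x)/\log N$. So we may replace $b(x)$ by $b(H)$ with an error $o(1)$.

We may thus assume $b(H)\ne0$. Then for some $d$ we have $b(H)\le1/C_d$ and $N^{1/(d+1)+a'}\le H\le N^{1-a}$, where $a'>0$ depends only on $\varphi$. For $j>d$, the number $jN\beta_j+(j-1)\beta_{j-1}$ lies in $q^{-1}\Z$ and has modulus less than $1/q$, so it vanishes. Hence $|\beta_j|H^j\le\ell H/N$, and the terms of degree above $d$ can be removed from $\beta$ with an error $o(1)$.

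Finally, $(1-|x|/H)_+$ is an average of linear phases with respect to a probability measure. By the uniform bound for the truncations and dominated convergence, the remaining integral is $b(H)$ times an average of values $I(P)$ with $\deg P\le d$. Therefore $|f(it)|\le b(H)C_d+o(1)\le1+o(1)$.
\end{proof}

On the other hand, a proof of the conjecture must have strong arithmetic consequences. As far as we know, the conclusion of the next proposition is open for small $\varepsilon$; see \cite{FL} for partial results.

\begin{proposition}
Suppose that $\|\cS_N\|\sim\kappa\log N$, and let $0<\varepsilon<1$. Then for all large $N$, the interval $[N-N^\varepsilon,N+N^\varepsilon]$ contains an integer with no prime factor exceeding $2N^\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for $N$. Then each integer in the interval has a prime factor that divides none of the others. So there is $\chi\in\T^\infty$ with $\chi(N+h)=\sgn(h)$ for $0<|h|\le N^\varepsilon$. If $H_k\le N^\varepsilon/2$, the first $k$ terms of the sum in \eqref{eq:decomp} add up to $\chi(N+h)(\rho(h/H_k)-\rho(2h))$, which has norm $O(1)$. Estimating the other terms as in Section \ref{sub:sum}, we obtain along such $N$
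$$
\limsup\frac{\|\cS_N\|}{\log N}\le\int_\varepsilon^1\frac{dx}{C_{\lfloor1/x\rfloor}}<\kappa.
$$
Hence there are only finitely many of them.
\end{proof}

\end{document}
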